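\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cs}{c_\ast}
\newcommand{\as}{\alpha_\ast}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\eqd}{\overset{d}{=}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Cover time of the binary tree by reflection]
{A short proof of the limit law\\ for the cover time of the binary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J80; 60G50; 60G70}
\keywords{Cover time. Binary tree. Reflection principle.}

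\begin{abstract}
Cortines, Louidor and Saglietti, and Dembo, Rosen and Zeitouni, showed that
the square root of the cover time of the binary tree, scaled and centered,
converges in law to a randomly shifted Gumbel variable. We give a short proof.
Measured in local time, the cover time is half the squared length of a planar
vector which evolves by keeping the longer of two copies and adding a Gaussian.
The tilted density of this vector solves a heat equation with a sink near a
line, and two reflections give its tail. We use no earlier estimate on the
cover time and no limit theorem for the extremes of branching random walk.
\end{abstract}

\maketitle

\section{Introduction}

This section states the limit law, compares our argument with the known ones,
and isolates the estimate on which it rests.

\subsection{Notation and main result}
Take a binary tree of depth $n$ with top vertex $o$, and join $o$ to one more
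vertex $\rho$. Call the resulting graph $\TT_n$, and let $V_j$ be the set of
the $2^j$ vertices lying $j$ levels below $o$. Run a discrete time simple random
walk from $\rho$, and let $\CC_n$ count the steps it needs to visit every vertex
of $\TT_n$. Put
\[
\CC_n':=2^{-(n+1)}\CC_n,\qquad \cs:=\sqrt{2\log 2},\qquad
m_n:=\cs n-\cs^{-1}\log n ,
\]
and note that $1<\cs<2$. Our aim is a new proof of \cite[Theorem 1.1]{DRZ}.

\begin{theorem}\label{thm-main}
There is a constant $\as\in(0,\infty)$ such that, for every $y\in\bR$,
\[
\lim_{n\to\infty}\bP\big(\sqrt{\CC_n'}-m_n\le y\big)
=\bE\exp\{-\as X'_\infty e^{-\cs y}\},
\]
where $X'_\infty\in(0,\infty)$ is the random variable of Lemma~\ref{lem-mart}.
\end{theorem}

The first step of the walk leads to $o$. We view the remaining steps as the
jumps of a continuous time walk which starts at $o$ and jumps to each neighbor
at rate one. Let $\ell_t(v)$ be the time this walk spends at $v$ during $[0,t]$.
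Let $T_n$ be the value of $\ell_t(o)$ at the moment when the last unvisited
vertex of $V_n$ is reached, and set
\[
Y_n:=\sqrt{2T_n}-m_n .
\]
On the way to Theorem~\ref{thm-main} we obtain the following form of
\cite[Theorem A]{CLS}.

\begin{theorem}\label{thm-local}
With the same $\as$, and $X_\infty$ as in \eqref{eq-der} below, for every
$y\in\bR$,
\[
\lim_{n\to\infty}\bP(Y_n\le y)=\bE\exp\{-\as X_\infty e^{-\cs y}\}.
\]
\end{theorem}

The random shifts come from the Gaussian branching random walk $(g_v)$ on the
infinite tree $\TT_\infty$. Here $g_o=0$, and the increments of $g$ along the
edges, including the edge from $o$ to $\rho$, are independent standard
Gaussians. Define
\[
\bar g_k:=2^{-k}\sum_{u\in V_k}g_u,\qquad
\wt X_k:=\sum_{u\in V_k}e^{-\cs(\cs k+g_u)},\qquad
X_k:=\sum_{u\in V_k}(\cs k+g_u)e^{-\cs(\cs k+g_u)},
\]
and define $X'_k$ as $X_k$, with $g_u-\bar g_k$ in place of $g_u$. It is
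classical that the derivative martingale $X_k$ has a nondegenerate limit
(see \cite{BK} and \cite[Proposition A.3]{Aid}):
\begin{equation}\label{eq-der}
X_k\longrightarrow X_\infty\in(0,\infty)\qquad\text{a.s.}
\end{equation}

\begin{lemma}\label{lem-mart}
The sequence $\sqrt k\,\wt X_k$ is tight. Almost surely, $\bar g_k$ has a
finite limit $\bar g_\infty$, and
$X'_k\to X'_\infty:=X_\infty e^{\cs\bar g_\infty}$.
\end{lemma}

\subsection{Background and related results}
Aldous \cite{Ald} found the leading order of $\CC_n$ from a distributional
recursion. Bramson and Zeitouni \cite{BZ} used the recursion to prove tightness
of $\sqrt{\CC_n'}$ around its median. The logarithmic term of $m_n$ is due to
Ding and Zeitouni \cite{DZ}, and tightness around $m_n$ to Belius, Rosen and
Zeitouni \cite{BRZ}.

We know of two proofs of the limit law. The first, for the continuous time
walk, is by Cortines, Louidor and Saglietti \cite{CLS}. It describes the
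clusters of rarely visited leaves and matches them with the extremal process
of $g$. The second, by Dembo, Rosen and Zeitouni \cite{DRZ}, follows the
strategy of \cite{BDZ}. It derives a sharp right tail from a truncated second
moment computation, building on the barrier estimates of \cite{BRZ} and on
Bramson's estimates for Brownian bridges. Limit laws have since been obtained
for wired planar domains \cite{LS26} and for two dimensional tori
\cite{DRZ26,Zhou}. Our argument needs the exact recursion on the tree and says
nothing about those settings.

We return to the recursion of \cite{Ald,BZ}. One step of it is a step of the
two dimensional Bessel process. This is an instance of the first Ray--Knight
theorem, whose planar form was applied to cover times in \cite{Zhai}. Three
further ideas come from the work of Hamel, Nolen, Roquejoffre and Ryzhik on the
Fisher--KPP equation \cite{HNRR,NRR}: tilt the solution exponentially; read the
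trivial upper bound on it as an approximate Dirichlet condition; and ask for
sharp asymptotics only at a distance from the front that grows with time. An
exact linear identity with the nonlinear term as a source is the basis of the
method of Berestycki, Brunet and Derrida \cite{BBD}. The passage from the tail
to the limit by conditioning on the top of the tree goes back to Lalley and
Sellke \cite{LaS}, and we follow \cite[Section 2]{DRZ} in carrying it out. From
\cite{CLS} we take the use of the isomorphism theorem on the top levels, and
the observation that the running time is governed by the average local time on
one such level.

What appears to be new is to run the recursion on densities in the plane, where
its linear part is an exact Gaussian convolution, and to solve it by reflecting
Duhamel's formula. This takes the place of the barrier and second moment
analysis in \cite[Sections 4--6]{DRZ}. We also pass to real time by a joint
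convergence, without auxiliary stopping times. Apart from textbook facts, we
quote only \eqref{eq-der} and the isomorphism theorem \eqref{eq-iso}.

\subsection{Structure of the paper}
Everything is deduced from the following estimate.

\begin{theorem}\label{thm-tail}
There is a constant $\as\in(0,\infty)$ such that, as $n\to\infty$ and uniformly
in $z\in[0,n^{1/4}]$,
\[
\gamma_n(z):=\bP(Y_n>z)=\big\{(\as+o(1))\,z+O(\log^4 n)\big\}\,e^{-\cs z}.
\]
\end{theorem}

Unlike the tail estimate of \cite{DRZ}, this carries no information for fixed
$z$, which is why it is easier to prove. It suffices because we condition on a
level $k$ that is a small power of $n$. The error $O(\log^4n)$ is then
multiplied by $\wt X_k$, which is at most of order $k^{-1/2}$.

Assuming Theorem~\ref{thm-tail}, we prove Theorem~\ref{thm-local} in
Section~\ref{sec-limit} and Theorem~\ref{thm-main} in Section~\ref{sec-real}.
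Section~\ref{sec-tail} sets up the planar recursion and reduces
Theorem~\ref{thm-tail} to a density estimate, which is proved in
Section~\ref{sec-refl}. Throughout, $C$ is an absolute constant that may change
from line to line. We write $o_P(1)$ for a sequence tending to zero in
probability and $O_P(1)$ for a tight one.

\section{From the tail to the limit in local time: Lemma~\ref{lem-mart} and
Theorem~\ref{thm-local}}\label{sec-limit}

Lemma~\ref{lem-mart} is known: see \cite{AS} for the exact asymptotics of
$\wt X_k$ and \cite{DRZ} for the rest. We include the standard argument.

\begin{proof}[Proof of Lemma~\ref{lem-mart}]
For $b>0$ let $B$ be the event that $\cs j+g_u\ge-b$ for all $j\ge0$ and
$u\in V_j$. Since $\wt X_k$ is a positive martingale of mean one,
$\bP(B^c)\le\bP(\sup_j\wt X_j>e^{\cs b})\le e^{-\cs b}$. Let $(S_j)$ be a random
walk with standard Gaussian steps. As $2^ke^{-\cs^2k}=e^{-\cs^2k/2}$, a Gaussian
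change of measure gives
\[
\bE[\wt X_k;B]\le\bP\big(\min_{j\le k}S_j\ge-b\big)
\le\frac{\bP(S_1,\dots,S_{k+1}>0)}{\bP(S_1>b)}=O(k^{-1/2}),
\]
because the numerator equals $\binom{2k+2}{k+1}4^{-k-1}$ by Sparre Andersen's
theorem. Tightness follows from Markov's inequality. In particular the a.s.\
limit of the martingale $\wt X_k$ is zero. The differences
$\bar g_k-\bar g_{k-1}$ are independent and centered with variances $2^{-k}$, so
$\bar g_k$ converges a.s. Finally,
$X'_k=e^{\cs\bar g_k}(X_k-\bar g_k\wt X_k)$, and \eqref{eq-der} applies.
\end{proof}

For $s\ge0$ and $y\ge-m_n$ set
\[
\sigma_s:=\inf\{t:\ell_t(o)>s\},\qquad
\eta^s_v:=\sqrt{2\ell_{\sigma_s}(v)},\qquad s_{n,y}:=(m_n+y)^2/2 .
\]
Thus $Y_n\le y$ if and only if all of $V_n$ is visited by time
$\sigma_{s_{n,y}}$. We need two properties of $\eta^s$.

The first is the branching property. Attach to each oriented edge $(v,v')$ an
independent rate one Poisson process $\Pi_{vv'}$, its \emph{clock}, and let the
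walk jump from $v$ to $v'$ whenever $\ell_t(v)$ reaches a point of $\Pi_{vv'}$.
Watched only while it is in a given subtree, the walk is a function of the
clocks of that subtree. For $u\in V_k$, let $T^u$ be the local time at $u$ when
the last unvisited leaf descending from $u$ is reached. The variables $T^u$,
$u\in V_k$, are therefore independent copies of $T_{n-k}$. They are also
independent of the clocks of $\TT_k$, which determine $(\eta^s_u)_{u\in V_k}$.
If $k<n$, the leaves below $u$ are all visited by time $\sigma_s$ exactly when
$\sqrt{2T^u}\le\eta^s_u$. Hence, for $s=s_{n,y}$,
\begin{equation}\label{eq-prod}
\bP\big(Y_n\le y\,\big|\,(\eta^s_u)_{u\in V_k}\big)
=\prod_{u\in V_k}\big(1-\gamma_{n-k}(z_u)\big),\qquad z_u:=\eta^s_u-m_{n-k}.
\end{equation}

The second is the isomorphism theorem of \cite{EKMRS}, also called the
generalized second Ray--Knight theorem. The covariance of $g$ on $\TT_n$ is the
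Green function of the walk killed at $o$. The theorem states that if $h$ is a
copy of $g$ independent of the walk, then the two sides of
\begin{equation}\label{eq-iso}
(\eta^s_v)^2+h_v^2=(\sqrt{2s}+g_v)^2,\qquad v\in\TT_n,
\end{equation}
have the same law as random vectors. Given $n$ and $s$, we can thus put the
walk, $h$ and $g$ on one probability space so that \eqref{eq-iso} holds a.s.
This coupling depends on $n$ and $s$, but the laws of $g$ and $h$ do not.

Theorem~\ref{thm-local} is the case $\psi=1$ of the next statement.

\begin{proposition}\label{prop-joint}
Fix $y\in\bR$. Let $k=\lfloor n^{1/5}\rfloor$, $s=s_{n,y}$ and
$\bar\eta_{n,y}:=2^{-k}\sum_{u\in V_k}(\eta^s_u-\sqrt{2s})$. In the coupling
\eqref{eq-iso} we have $\bar\eta_{n,y}=\bar g_\infty+o_P(1)$. Moreover, for
every bounded Lipschitz function $\psi$,
\[
\lim_{n\to\infty}\bE\big[\psi(\bar\eta_{n,y});\,Y_n\le y\big]
=\bE\big[\psi(\bar g_\infty)\exp\{-\as X_\infty e^{-\cs y}\}\big].
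\]
\end{proposition}

\begin{proof}
Outside an event of probability at most $2^{k+2}e^{-2k}$, all $|g_u|$ and
$|h_u|$ with $u\in V_k$ are at most $2k$. Since $\sqrt{2s}=m_n+y\sim\cs n$ and
$m_n-m_{n-k}=\cs k+O(k/n)$, the identity \eqref{eq-iso} then gives, uniformly
in $u\in V_k$,
\[
\eta^s_u=\sqrt{2s}+g_u+O(k^2/n),\qquad z_u=\cs k+g_u+y+O(k^2/n).
\]
The first relation proves the claim about $\bar\eta_{n,y}$. The second, with
Lemma~\ref{lem-mart}, gives
\[
\sum_{u\in V_k}e^{-\cs z_u}=O_P(k^{-1/2})=o_P(1/\log^4n).
\]
In particular $\min_uz_u\to\infty$ in probability. So, with probability tending
to one, all $z_u$ lie in $[0,4k]\subset[0,(n-k)^{1/4}]$, and
\[
\sum_{u\in V_k}z_ue^{-\cs z_u}=(1+o(1))\,e^{-\cs y}\big(X_k+O(\wt X_k)\big)
=X_\infty e^{-\cs y}+o_P(1).
\]
Theorem~\ref{thm-tail} now yields
$\sum_u\gamma_{n-k}(z_u)=\as X_\infty e^{-\cs y}+o_P(1)$ and
$\max_u\gamma_{n-k}(z_u)=o_P(1)$. The product in \eqref{eq-prod} is therefore
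$\exp\{-\as X_\infty e^{-\cs y}\}+o_P(1)$. Multiply by $\psi(\bar\eta_{n,y})$
and take expectations.
\end{proof}

\section{Local time to real time: from Proposition~\ref{prop-joint} to
Theorem~\ref{thm-main}}\label{sec-real}

Let $R_n(s)$ be the number of jumps made by time $\sigma_s$, divided by
$2^{n+1}$. This process is nondecreasing in $s$. It has stationary increments,
since the walk is at $o$ at each stopping time $\sigma_s$.

\begin{lemma}\label{lem-time}
Let $s=s_n\to\infty$ with $s_n=O(n^2)$. In the coupling \eqref{eq-iso},
\[
R_n(s)=2s+2\sqrt{2s}\,\big(\bar g_\infty+o_P(1)\big).
\]
\end{lemma}

\begin{proof}
The degrees in $\TT_n$ add up to $D=2^{n+2}-2$. Put $\mu_v=\deg(v)/D$. The
counting process of the jumps has compensator $\sum_v\deg(v)\ell_t(v)$, whose
mean at time $\sigma_s$ is $Ds$ by \eqref{eq-iso}. At that time the difference
between the two thus has second moment $Ds$. Consequently
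\[
R_n(s)=\sum_v\mu_v(\eta^s_v)^2+o_P(1)
=2s+2\sqrt{2s}\sum_v\mu_vg_v+\sum_v\mu_v(g_v^2-h_v^2)+o_P(1).
\]
Now $\sum_v\mu_vg_v$ is a weighted average of $g_\rho,\bar g_0,\dots,\bar g_n$
in which the weight of each fixed term tends to zero, so it equals
$\bar g_\infty+o_P(1)$. The sums $\sum_v\mu_vg_v^2$ and $\sum_v\mu_vh_v^2$ have
the same mean, and each has variance
\[
2\sum_{u,v}\mu_u\mu_v\Cov(g_u,g_v)^2\le2+2\sum_{j\ge1}j^22^{-j},
\]
because two independent samples from $\mu$ have a common ancestor in $V_j$ with
probability at most $2^{-j}$. Their difference is therefore $O_P(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put $H_n(y):=\sqrt{R_n(s_{n,y})}-m_n$, and fix $y$. By Lemma~\ref{lem-time} and
the first claim of Proposition~\ref{prop-joint},
\begin{equation}\label{eq-H1}
H_n(y)=y+\bar\eta_{n,y}+o_P(1)=O_P(1).
\end{equation}
This statement concerns the walk alone, so it does not depend on the coupling.
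Next, use stationarity of increments and, if $y\ne0$, Lemma~\ref{lem-time} at
$s=|s_{n,y}-s_{n,0}|$, to get
\[
R_n(s_{n,y})-R_n(s_{n,0})=2m_ny+O_P(\sqrt n).
\]
Dividing by $\sqrt{R_n(s_{n,y})}+\sqrt{R_n(s_{n,0})}=2m_n+O_P(1)$ gives
\begin{equation}\label{eq-H2}
H_n(y)=H_n(0)+y+o_P(1).
\end{equation}
Comparing with \eqref{eq-H1}, we may replace $\bar\eta_{n,y}$ by $H_n(0)$ in
Proposition~\ref{prop-joint}, for every $y$. This means that
$(H_n(0),Y_n)$ converges in law to a pair $(\bar g_\infty,Y_\infty)$ with
\begin{equation}\label{eq-Yinf}
\bP(Y_\infty\le y\mid g)=\exp\{-\as X_\infty e^{-\cs y}\}.
\end{equation}
By \eqref{eq-der} this is a proper distribution function, so $Y_n$ is tight.

The continuous time walk reaches the last unvisited leaf at its
$(\CC_n-1)$-th jump, and must jump again before returning to $o$. Hence
$R_n(s)\le\CC_n'\le R_n(s')$ whenever $s<T_n<s'$. For each $\epsilon>0$ we thus
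have, with probability tending to one,
\[
H_n(Y_n-\epsilon)\le\sqrt{\CC_n'}-m_n\le H_n(Y_n+\epsilon).
\]
Since $H_n$ is monotone, \eqref{eq-H2} holds uniformly for $y$ in compact sets.
It follows that $\sqrt{\CC_n'}-m_n=H_n(0)+Y_n+o_P(1)$, which converges in law to
$\bar g_\infty+Y_\infty$. By \eqref{eq-Yinf} and Lemma~\ref{lem-mart},
\[
\bP(\bar g_\infty+Y_\infty\le y)
=\bE\exp\{-\as X_\infty e^{\cs\bar g_\infty}e^{-\cs y}\}
=\bE\exp\{-\as X'_\infty e^{-\cs y}\}.
\]
The right side is continuous in $y$, and the theorem follows.
\end{proof}

\section{The right tail: a planar recursion and proof of
Theorem~\ref{thm-tail}}\label{sec-tail}

Let $N$ be a standard Gaussian vector in $\bR^2$, and let $Z_0^\vee=0$. For
$n\ge1$, let $Z_n$ be distributed as the independent sum $Z^\vee_{n-1}+N$, and
let $Z_n^\vee$ be the longer of two independent copies of $Z_n$. The laws of all
these vectors are rotation invariant.

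\begin{lemma}\label{lem-planar}
For every $n\ge0$ we have $\sqrt{2T_n}\eqd|Z_n^\vee|$.
\end{lemma}

\begin{proof}
Both sides vanish for $n=0$. Let $n\ge1$ and $u\in V_1$, and recall the clocks
of Section~\ref{sec-limit}. When the walk reaches the last unvisited leaf
descending from $u$, it has jumped $M=\#(\Pi_{uo}\cap[0,T^u])$ times from $u$ to
$o$, and hence $M+1$ times from $o$ to $u$. Its local time at $o$ is then the
$(M+1)$-th point of $\Pi_{ou}$, which we call $\theta_u$. Given $T^u=t$, the
variable $M$ is Poisson of mean $t$. So for $\lambda\ge0$ and any $x\in\bR^2$
with $|x|^2=2t$,
\[
\bE[e^{-\lambda\theta_u}\mid T^u=t]
=\frac1{1+\lambda}\exp\Big\{-\frac{\lambda t}{1+\lambda}\Big\}
=\bE\, e^{-\lambda|x+N|^2/2}.
\]
As $T^u\eqd T_{n-1}$, induction gives $\sqrt{2\theta_u}\eqd|Z_n|$. Finally,
$T_n$ is the larger of the two variables $\theta_u$, $u\in V_1$, and these
depend on disjoint sets of clocks.
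\end{proof}

Write $x=(x_1,x_2)$, $\ev=(1,0)$ and $p_t(x)=(2\pi t)^{-1}e^{-|x|^2/(2t)}$. Let
$f_n$ be the density of $Z_n$, and let $G_n(r)=\bP(|Z_n|>r)$. Then $Z_n^\vee$
has density $2(1-G_n(|x|))f_n(x)$, so
\begin{equation}\label{eq-f}
f_1=p_1,\qquad f_{n+1}=p_1*\big[2\big(1-G_n(|\cdot|)\big)f_n\big].
\end{equation}
Hence $f_n\le1/(2\pi)$ and $f_n\le2^np_n$. The second bound gives
$G_n(r)\le2^ne^{-r^2/(2n)}$ for $r\ge0$, and since $e^{\cs^2/2}=2$,
\begin{equation}\label{eq-G}
G_n(\cs n+z)\le1\wedge e^{-\cs z},\qquad z\in\bR.
\end{equation}

We now recenter at $\cs n\ev$ and tilt. Define
\[
w_n(x):=2e^{\cs x_1}f_n(x+\cs n\ev),\qquad
\kappa_n(x):=G_n(|x+\cs n\ev|),\qquad \nu_n:=\kappa_nw_n .
\]
Because $2e^{\cs x_1}p_1(x+\cs\ev)=p_1(x)$, the recursion \eqref{eq-f} becomes
\begin{equation}\label{eq-w}
w_1=p_1,\qquad w_{n+1}=p_1*\big[(1-\kappa_n)w_n\big].
\end{equation}
In words, $w_n$ is the density of a planar Gaussian random walk which is
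killed, when at $x$ at time $j$, with probability $\kappa_j(x)$. Iterating
\eqref{eq-w} gives Duhamel's formula
\begin{equation}\label{eq-duh}
w_n=p_n-\sum_{j=1}^{n-1}p_{n-j}*\nu_j .
\end{equation}
From \eqref{eq-duh}, the bound $f_n\le1/(2\pi)$ and \eqref{eq-G}, we have
\begin{equation}\label{eq-triv}
0\le w_n(x)\le p_n(x)\wedge e^{\cs x_1},\qquad
0\le\kappa_n(x)\le1\wedge e^{-\cs x_1}.
\end{equation}
So there is little mass to the left of the line $x_1=0$ and little killing to
its right, which confines the sink $\nu_n$ to the vicinity of that line. Our
main estimate uses nothing beyond \eqref{eq-w}--\eqref{eq-triv}.

\begin{proposition}\label{prop-dens}
There is a constant $A\in(0,\infty)$ such that, as $n\to\infty$ and uniformly
in $z\in[-\log n,n^{1/3}]$,
\[
\pi n^2\,w_n(z\ev)=(A+o(1))\,z+O(\log^4n).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-tail}]
Let $t\in[0,n^{1/3}]$ and $t'=t-\cs^{-1}\log n$, so that $m_n+t=\cs n+t'$ and
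$e^{-\cs t'}=ne^{-\cs t}$. By rotation invariance and
Proposition~\ref{prop-dens}, the density of $|Z_n|-m_n$ at $t$ is
\begin{align*}
2\pi(\cs n+t')f_n\big((\cs n+t')\ev\big)
&=(\cs+t'/n)\,e^{-\cs t}\,\pi n^2w_n(t'\ev)\\
&=\cs e^{-\cs t}\big\{(A+o(1))\,t+O(\log^4n)\big\}.
\end{align*}
By Lemma~\ref{lem-planar}, multiplying this by $2(1-G_n(m_n+t))$ gives the
density of $Y_n$. By \eqref{eq-G},
$t\,G_n(m_n+t)\le t\,(1\wedge ne^{-\cs t})=O(\log n)$. So, with $\as:=2A$, the
density of $Y_n$ is
\[
\cs e^{-\cs t}\big\{(\as+o(1))\,t+O(\log^4n)\big\},
\qquad\text{uniformly in }t\in[0,n^{1/3}].
\]
Integrate over $[z,n^{1/3}]$, using
$\int_z^\infty\cs te^{-\cs t}dt=(z+\cs^{-1})e^{-\cs z}$. The part of this
integral beyond $n^{1/3}$, and the probability
$\bP(Y_n>n^{1/3})\le2n\exp\{-\cs n^{1/3}\}$, are both $o(e^{-\cs z})$ uniformly
in $z\le n^{1/4}$.
\end{proof}

\section{Two reflections: proof of Proposition~\ref{prop-dens}}\label{sec-refl}

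Let $a=a_n:=6\log n$, so that $e^{-\cs a}\le n^{-6}$. Reflecting in the line
$x_1=-a$ bounds the sink, and this lets us define $A$. Reflecting in the line
$x_1=0$ then gives the asymptotics.

\begin{lemma}\label{lem-apriori}
For $n\ge2$,
\begin{align}
w_n(x)&\le\frac{4a^2}{n}\,p_n(x)+n^{-5}\qquad\text{if }|x_1|\le a,
\label{eq-ap1}\\
\nu_n(x)\le(1\wedge e^{-\cs x_1})\,w_n(x)
&\le\frac{4a^2}{n}\,p_n(x)\one_{\{|x_1|\le a\}}+n^{-5}\wedge p_n(x)
\qquad\text{for all }x.\label{eq-ap2}
\end{align}
\end{lemma}

\begin{proof}
Let $|x_1|\le a$, and let $x^*=(-2a-x_1,x_2)$ be its mirror image. Subtracting
\eqref{eq-duh} at $x^*$ from \eqref{eq-duh} at $x$ gives
\[
w_n(x)=p_n(x)-p_n(x^*)+w_n(x^*)
+\sum_{j<n}\int\big[p_{n-j}(x^*-y)-p_{n-j}(x-y)\big]\nu_j(y)\,dy .
\]
If $y_1\ge-a$, then $y$ is at least as close to $x$ as to $x^*$, and the bracket
is nonpositive. If $y_1<-a$, then $\nu_j(y)\le n^{-6}$ by \eqref{eq-triv}. So
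each of the $n-1$ integrals is at most $n^{-6}$. Likewise
$w_n(x^*)\le n^{-6}$. Since
\[
p_n(x)-p_n(x^*)=p_n(x)\big(1-e^{-2a(a+x_1)/n}\big)\le\frac{4a^2}{n}\,p_n(x),
\]
we obtain \eqref{eq-ap1}. For \eqref{eq-ap2}, note in addition that by
\eqref{eq-triv} the middle expression is always at most $p_n(x)$, and is at most
$n^{-6}$ when $|x_1|>a$.
\end{proof}

\begin{lemma}\label{lem-A}
We have $\sum_{j\ge1}\int|y_1|\,\nu_j(y)\,dy<\infty$, and
\[
A:=-\sum_{j\ge1}\int y_1\,\nu_j(y)\,dy>0 .
\]
\end{lemma}

\begin{proof}
Multiply \eqref{eq-ap2} by $|x_1|$ and integrate. Bound the last term by
$n^{-5}$ on the disc $|x|\le n$ and by $p_n$ outside it. This gives
\begin{equation}\label{eq-sum}
\int|x_1|\,(1\wedge e^{-\cs x_1})\,w_n(x)\,dx=O(n^{-3/2}\log^4n),
\end{equation}
which proves the first claim. By \eqref{eq-duh},
$\int x_1w_n(x)\,dx=-\sum_{j<n}\int y_1\nu_j(y)\,dy\to A$. By \eqref{eq-sum} the
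half plane $x_1<0$ contributes $o(1)$ to the left side, so
\begin{equation}\label{eq-Aplus}
A=\lim_{n\to\infty}\int(x_1)_+\,w_n(x)\,dx .
\end{equation}

To see that $A>0$ we use a test function whose convexity outweighs the killing.
Let $\phi(r)=r-1+e^{-r}$ for $r\ge0$, and $\phi(r)=0$ for $r<0$. This function
is convex and $C^1$, with $0\le\phi(r)\le r_+$. For $r\ge0$ and $t\in\bR$,
\[
\phi(r+t)-\phi(r)-t\phi'(r)\ge e^{-r}\phi(t);
\]
indeed there is equality for $t\ge0$, and for $t<0$ this is convexity. Let $\xi$
be a standard Gaussian and $\delta:=\bE\phi(\xi)>0$. Then
\[
\phi(r)+\delta e^{-r}\le\bE\phi(r+\xi)\le r+1,\qquad r\ge0 .
\]
As $\cs>1$, we can fix $K>0$ such that $(r+1)e^{-\cs(r+K)}\le\delta e^{-r}$ for
all $r\ge0$. Taking $r=x_1-K$ and using $\kappa_n(x)\le e^{-\cs x_1}$, we get
\[
(1-\kappa_n(x))\,\bE\phi(x_1-K+\xi)\ge\phi(x_1-K)
\]
for $x_1\ge K$. For $x_1<K$ the inequality holds because its right side is zero.
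By \eqref{eq-w}, the integral $\int\phi(x_1-K)w_n(x)\,dx$ is therefore
nondecreasing in $n$. Now \eqref{eq-Aplus} yields $A\ge\bE\phi(\xi-K)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-dens}]
For $|z|\le a$ the claim holds because $n^2w_n(z\ev)=O(a^2)$ by \eqref{eq-ap1}.
So let $a\le z\le n^{1/3}$. Subtract \eqref{eq-duh} at $-z\ev$ from
\eqref{eq-duh} at $z\ev$. The terms $p_n$ cancel and $w_n(-z\ev)\le n^{-6}$, so
\begin{equation}\label{eq-odd}
w_n(z\ev)=O(n^{-6})-\sum_{j<n}\int q_{n-j}(z,y)\,\nu_j(y)\,dy,
\end{equation}
where
\[
q_t(z,y):=p_t(z\ev-y)-p_t(-z\ev-y)
=\frac1{\pi t}\,e^{-(z^2+|y|^2)/(2t)}\sinh\frac{zy_1}{t}.
\]

\emph{The terms with $j\le n/2$.} Since $|\sinh r|\le|r|e^{|r|}$ and
$2z|y_1|\le z^2+|y|^2$, we have $|q_t(z,y)|\le z|y_1|/(\pi t^2)$. Thus
$\pi n^2z^{-1}q_{n-j}(z,y)$ is at most $4|y_1|$ in absolute value. For fixed $j$
and $y$ it tends to $y_1$, uniformly in $z\in[a,n^{1/3}]$. By Lemma~\ref{lem-A}
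and dominated convergence,
\[
-\pi n^2\sum_{j\le n/2}\int q_{n-j}(z,y)\,\nu_j(y)\,dy=(A+o(1))\,z,
\]
uniformly in this range of $z$.

\emph{The terms with $n/2<j<n$.} Here \eqref{eq-ap2} gives
\[
\nu_j(y)\le Ca^2n^{-2}\one_{\{|y_1|\le a\}}+Cn^{-5}.
\]
Let $\varphi_t$ be the centered Gaussian density of variance $t$ on $\bR$. We
have $|\varphi_t'(r)|\le C\min\{r^{-2},|r|t^{-3/2}\}$. Using the first bound for
$t\le r^2$ and the second for $t>r^2$ shows that
$\sum_{t\ge1}|\varphi_t'(r)|\le C$ for all $r$. Hence
\[
\sum_{t\ge1}\int|q_t(z,y)|\,dy_2
=\sum_{t\ge1}|\varphi_t(z-y_1)-\varphi_t(z+y_1)|
\le\int_{z-|y_1|}^{z+|y_1|}\sum_{t\ge1}|\varphi_t'(r)|\,dr\le C|y_1| .
\]
Together with $\int|q_t(z,y)|\,dy\le2$, this yields
\[
n^2\sum_{n/2<j<n}\int|q_{n-j}(z,y)|\,\nu_j(y)\,dy
\le Ca^2\int_{-a}^a|y_1|\,dy_1+Cn^{-2}=O(\log^4n).
\]
Inserting the two estimates into \eqref{eq-odd} proves the proposition.
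\end{proof}

\begin{thebibliography}{99}

\bibitem{Aid} E.~A\"id\'ekon, Convergence in law of the minimum of a branching
random walk, \emph{Ann. Probab.} 41 (2013), 1362--1426.

\bibitem{AS} E.~A\"id\'ekon and Z.~Shi, The Seneta--Heyde scaling for the
branching random walk, \emph{Ann. Probab.} 42 (2014), 959--993.

\bibitem{Ald} D.~Aldous, Random walk covering of some special trees,
\emph{J. Math. Anal. Appl.} 157 (1991), 271--283.

\bibitem{BRZ} D.~Belius, J.~Rosen and O.~Zeitouni, Barrier estimates for a
critical Galton--Watson process and the cover time of the binary tree,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 127--154.

\bibitem{BBD} J.~Berestycki, \'E.~Brunet and B.~Derrida, A new approach to
computing the asymptotics of the position of Fisher-KPP fronts,
\emph{EPL} 122 (2018); arXiv:1802.03262.

\bibitem{BK} J.~D.~Biggins and A.~E.~Kyprianou, Measure change in multitype
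branching, \emph{Adv. in Appl. Probab.} 36 (2004), 544--581.

\bibitem{BDZ} M.~Bramson, J.~Ding and O.~Zeitouni, Convergence in law of the
maximum of nonlattice branching random walk,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 1897--1924.

\bibitem{BZ} M.~Bramson and O.~Zeitouni, Tightness for a family of recursion
equations, \emph{Ann. Probab.} 37 (2009), 615--653.

\bibitem{CLS} A.~Cortines, O.~Louidor and S.~Saglietti, A scaling limit for the
cover time of the binary tree, \emph{Adv. Math.} 391 (2021); arXiv:1812.10101.

\bibitem{DRZ} A.~Dembo, J.~Rosen and O.~Zeitouni, Limit law for the cover time
of a random walk on a binary tree,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021); arXiv:1906.07276.
Numbering refers to the arXiv version of June 2019.

\bibitem{DRZ26} A.~Dembo, J.~Rosen and O.~Zeitouni, Limit law for Brownian cover
time of the two dimensional torus, arXiv:2610.03555.

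\bibitem{DZ} J.~Ding and O.~Zeitouni, A sharp estimate for cover times on binary
trees, \emph{Stochastic Process. Appl.} 122 (2012), 2117--2133.

\bibitem{EKMRS} N.~Eisenbaum, H.~Kaspi, M.~B.~Marcus, J.~Rosen and Z.~Shi, A
Ray--Knight theorem for symmetric Markov processes, \emph{Ann. Probab.} 28
(2000), 1781--1796.

\bibitem{HNRR} F.~Hamel, J.~Nolen, J.-M.~Roquejoffre and L.~Ryzhik, A short
proof of the logarithmic Bramson correction in Fisher-KPP equations,
\emph{Netw. Heterog. Media} 8 (2013), 275--289.

\bibitem{LaS} S.~P.~Lalley and T.~Sellke, A conditional limit theorem for the
frontier of a branching Brownian motion, \emph{Ann. Probab.} 15 (1987),
1052--1061.

\bibitem{LS26} O.~Louidor and S.~Saglietti, A limit in law for the cover time
and last visited vertex of wired planar domains, arXiv:2602.21277.

\bibitem{NRR} J.~Nolen, J.-M.~Roquejoffre and L.~Ryzhik, Convergence to a single
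wave in the Fisher-KPP equation, \emph{Chinese Ann. Math. Ser. B} 38 (2017),
629--646.

\bibitem{Zhai} A.~Zhai, Exponential concentration of cover times,
\emph{Electron. J. Probab.} 23 (2018).

\bibitem{Zhou} Y.~Zhou, A limit law for the cover time of the two-dimensional
discrete torus, arXiv:2610.01852.

\end{thebibliography}

\end{document}
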